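\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ga}{\Gamma}
\newcommand{\hga}{\widehat{\Gamma}}
\renewcommand{\d}{{\rm d}}
\newcommand{\hd}{\widehat{\rm d}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\N}{\mathbb N}
\newcommand{\fftp}{{\rm FFTP}}
\newcommand{\bcd}{{\rm BCD}}
\newcommand{\nsc}{{\rm NSC}}
\newcommand{\slex}{\mathsf{ShortLex}}

\begin{document}

\title[Convex parabolic cosets and geodesic languages]{Convex parabolic cosets
and geodesic languages in relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antol\'in and Ciobanu proved that five properties of generating sets pass from
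the parabolic subgroups of a relatively hyperbolic group to the whole group:
the falsification by fellow traveler property, shortlex biautomaticity,
geodesic biautomaticity, bounded conjugacy diagrams and the neighboring shorter
conjugate property. We give a short proof of their theorem in full generality.

Once enough parabolic generators have been added, the projection onto a
parabolic coset halves the length of every path that avoids the coset. We
deduce the five properties from this observation. The geometric input consists
of two standard theorems of Osin, on triangles and on quadrilaterals in the
relative Cayley graph.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, `generating set' is meant in the monoid sense, so the inverse of a
generator need not be a generator.

Following \cite{AC}, we call a group (P)-{\it completable}, for a property (P)
of (ordered) generating sets, if each of its finite (ordered) generating sets
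extends to a finite (ordered) generating set with (P).

Our purpose is to give a short proof of the main theorem of Antol\'in and
Ciobanu \cite[Theorem 1.1]{AC}.

\begin{thm}\label{thm:main}
Consider the following properties of a finite generating set:
\begin{itemize}
\item[{\rm (P1)}] falsification by fellow traveler;
\item[{\rm (P2)}] the shortlex words form a biautomatic structure;
\item[{\rm (P3)}] some language of geodesic words is a biautomatic structure;
\item[{\rm (P4)}] bounded conjugacy diagrams;
\item[{\rm (P5)}] neighboring shorter conjugates.
\end{itemize}
For $I\subseteq\{1,\dots,5\}$, write {\rm (P$_I$)} for the conjunction of the
properties {\rm (Pi)} with $i\in I$. If a finitely generated group is
hyperbolic relative to {\rm (P$_I$)}-completable subgroups, then it is itself
{\rm (P$_I$)}-completable.
\end{thm}

The theorem covers groups hyperbolic relative to abelian subgroups, with
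$I=\{1,\dots,5\}$, and groups hyperbolic relative to virtually abelian
subgroups, with $I=\{1,3,5\}$; see \cite[Section 10]{AC}. The generating sets
it provides have since been used in the study of 3-manifold groups \cite{BHS}
and of graphs of groups \cite{HHRS}.

To our knowledge the original proof is the only one in the literature. It
factors words into parabolic pieces, finds a finite list of forbidden subwords
whose absence makes a word quasi-geodesic in the relative Cayley graph, and
then matches up the components of such quasi-geodesics in bigons and in
conjugacy diagrams. The proof given here needs none of these steps and uses no
result from \cite{AC}. Below we recall the history of each property and
indicate how we treat it. The definitions are in Section \ref{sec:prelim}.

\subsection{Falsification by fellow traveler}
Neumann and Shapiro \cite{NS} introduced this property, building on work of
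Cannon. They showed that it makes the language of geodesics regular, and
established it for suitable generating sets of geometrically finite hyperbolic
groups.

We deduce it from a description of geodesic bigons (Proposition
\ref{prop:bigon}): two geodesics with nearby endpoints move apart only during
intervals of time in which both lie in one and the same parabolic coset. On
each such interval we apply the hypothesis on the parabolic subgroup. This
last step follows \cite[Section 4]{NS} and \cite[Section 6]{AC}.

\subsection{Biautomatic structures}
Rebbechi \cite{Reb} showed that biautomaticity is inherited from the parabolic
subgroups, and Antol\'in and Ciobanu obtained the geodesic and shortlex
versions. Like these authors, we use words whose parabolic pieces are in normal
form. We place no condition on the first and last letter of a piece, and this
disposes of the difficulties caused by intersecting parabolic subgroups. Fellow
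traveling is then immediate from Proposition \ref{prop:bigon}.

\subsection{Conjugacy properties}
In a hyperbolic group, long cyclic geodesics that are conjugate have cyclic
shifts conjugate by an element of bounded length
\cite[III.$\Gamma$.2.9]{BH}. Property (P4) abstracts this behavior. The weaker
property (P5) comes from the work of Ciobanu, Hermiller, Holt and Rees
\cite{CHHR}, where it is combined with (P1) to show that the conjugacy
geodesics form a regular language.

We obtain both from Proposition \ref{prop:conj}, which takes the place of
\cite[Section 9]{AC}. We run the classical argument of \cite{BH} and find that
it can fail only because of a single parabolic coset. We then project onto that
coset. The estimate used in the last case of the proof is a form of Behrstock's
inequality \cite{Beh}.

\subsection{The generating sets}
We enlarge a given generating set by all parabolic elements up to a certain
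length. This idea is due to Neumann and Shapiro \cite{NS}, and our generating
sets have the same shape as those of \cite{AC}. Antol\'in and Ciobanu obtain
the convexity of the parabolic subgroups as a consequence of their Generating
Set Lemma; see Hoda and Krishna \cite{HK} for another way to make these
subgroups convex.

We go in the opposite order. Convexity, in a quantitative form, comes first
(Lemma \ref{lem:convex}) and takes a few lines. An edge outside a parabolic
coset has a projection of bounded size, so two such edges can be traded for one
sufficiently long parabolic generator. Sisto \cite[Section 2]{SistoProj} uses
the same kind of contraction for paths that stay far from a coset. The long
generators make it hold for all paths outside the coset.

Some results of \cite{AC} are not part of Theorem \ref{thm:main}, and we do not
revisit them. These are the criteria for completability in its Sections 3 and
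10, and the cubic algorithm for the conjugacy problem.

\section{Preliminaries}\label{sec:prelim}

This section contains the definitions, three standard lemmas on fellow
traveling, and the two theorems that we quote.

\subsection{Words, paths and fellow traveling}
Let $X\subseteq G$ be a finite generating set of a group $G$. We assume that
$1\notin X$, since adding or deleting this letter affects none of (P1)--(P5).
For $U,V\in X^*$ we write $\ell(U)$ for the length of $U$, $U\equiv V$ for
equality of words, and $U=_G V$ for equality in $G$.

Paths in the Cayley graph $\ga(G,X)$ respect the direction of the edges. A path
$p$ has vertices $p_-=p(0),\dots,p(\ell(p))=p_+$ and subpaths $p|_{[a,b]}$, and
we put $p(t)=p_+$ for $t>\ell(p)$. The least length of a path from $x$ to $y$
is $\d_X(x,y)=|x^{-1}y|_X$. Paths that attain it, and their labels, are
{\it geodesic}. A word is a {\it cyclic geodesic} if each of its cyclic shifts
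is geodesic. When $X$ is ordered, words are compared first by length and then
lexicographically, and $\slex(G,X)$ consists of the least representative of
each element.

The function $\d_X$ satisfies the triangle inequality but need not be
symmetric. We therefore measure closeness in the word metric $\d$ of a finite
symmetric generating set $S$, and we fix an integer $\kappa\geq 1$ with
$$\d\leq \kappa\,\d_X\qquad\text{and}\qquad \d_X\leq\kappa\,\d.$$
The definitions below ask only that certain bounds exist, so they are the same
for every proper left-invariant metric. In particular, on a subgroup we may use
the restriction of $\d$.

Two paths $p,q$ are {\it $k$-similar} if $\d(p_-,q_-)\leq k$ and
$\d(p_+,q_+)\leq k$. They {\it synchronously $M$-fellow travel} if
$\d(p(t),q(t))\leq M$ for all $t\in\N$. They {\it asynchronously $M$-fellow
travel} if $\d(p(t),q(\phi(t)))\leq M$ and $\d(p(\psi(t)),q(t))\leq M$ for all
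$t$ and some non-decreasing $\phi,\psi\colon\N\to\N$. Two words fellow travel
if the paths they label from $1$ do. For a language $\cL\subseteq X^*$ we
consider the condition
\begin{itemize}
\item[(FT)] for each $k$ there is $M$ such that any two $k$-similar paths with
labels in $\cL$ synchronously $M$-fellow travel.
\end{itemize}

\begin{defn}\label{def:props}
\begin{enumerate}
\item $(G,X)$ has the {\it falsification by fellow traveler property} (\fftp)
if, for some $A$, each non-geodesic path asynchronously $A$-fellow travels with
a shorter path having the same endpoints.
\item A {\it biautomatic structure} is a regular language that maps onto $G$
and satisfies (FT). It is {\it geodesic} if all its words are.
\item $(G,X)$ has {\it bounded conjugacy diagrams} (\bcd) if the following
holds for some $A$. Whenever cyclic geodesics $U,V$ are conjugate and
$\max\{\ell(U),\ell(V)\}>A$, they have cyclic shifts $U',V'$ with
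$fU'f^{-1}=_G V'$ for some $f$ with $|f|_X\leq A$.
\item $(G,X)$ has the {\it neighboring shorter conjugate property} (\nsc) if
the following holds for some $A$. Whenever a cyclic geodesic $U$ with
$\ell(U)>A$ is conjugate to a shorter word, it has a cyclic shift $U'$ with
$|fU'f^{-1}|_X<\ell(U)$ for some $f$ with $|f|_X\leq A$.
\end{enumerate}
\end{defn}

The usual form of (2) requires fellow traveling only when the endpoints differ
by single generators \cite[Lemma 2.5.5]{ECHLPT}. Since the language maps onto
$G$, one recovers (FT) by moving the endpoints one generator at a time.

\begin{lem}\label{lem:sync}
Let $p,q$ be geodesics with $\d(p_-,q_-)\leq k$. If $\d(p(t),q(s))\leq k$,
where $t\leq\ell(p)$ and $s\leq\ell(q)$, then $|t-s|\leq 2\kappa k$ and
$\d(p(t),q(t))\leq 3\kappa^2k$.
\end{lem}
\begin{proof}
We have $t\leq \d_X(p_-,q_-)+s+\d_X(q(s),p(t))\leq s+2\kappa k$, and
symmetrically. The second bound follows from $\d(q(s),q(t))\leq\kappa|t-s|$.
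\end{proof}

The next two lemmas are variants of \cite[Theorems 2.5.9 and 2.5.1]{ECHLPT};
compare also \cite[Proposition 4.1]{NS} and \cite[Section 7]{AC}.

\begin{lem}\label{lem:subwords}
The subwords of the words of a biautomatic structure $\cL$ again form a
biautomatic structure.
\end{lem}
\begin{proof}
Take an automaton for $\cL$ in which each of the $n$ states lies on an
accepting path. The subwords are the labels of all its paths. So they form a
regular language, and each of them extends to a word of $\cL$ by adding at most
$n$ letters at either end. Hence $k$-similar paths labeled by subwords extend
to $(k+2\kappa n)$-similar paths with labels in $\cL$. The extensions fellow
travel, and removing the added edges changes the constant by a bounded amount.
\end{proof}

\begin{lem}\label{lem:regular}
Compare words either by length or in the shortlex order, and call a word
minimal if no smaller word represents the same element. Let
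$\cR\subseteq X^*$ be regular and prefix-closed, and let $\cL$ be the set of
minimal words that lie in $\cR$. If $\cL$ maps onto $G$ and satisfies
{\rm (FT)}, then it is a biautomatic structure.
\end{lem}
\begin{proof}
Let $M$ be given by (FT) for $k=\kappa$. Let $\cN$ be the set of words that
synchronously $(M+\kappa)$-fellow travel with a smaller word representing the
same element. This set is regular: a nondeterministic automaton guesses the
smaller word, and remembers the current word difference, which lies in a finite
ball, together with the state of the comparison.

It suffices to check that $\cL=\cR-\cN X^*$. Prefixes of minimal words are
minimal, so they are not in $\cN$. Conversely, suppose that $W\in\cR$ is not
minimal, and let $Ux$, with $x\in X$, be its shortest non-minimal prefix. Then
$U\in\cL$. A word of $\cL$ representing $Ux$ is smaller than $Ux$ and
synchronously $M$-fellow travels with $U$, so $Ux\in\cN$.
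\end{proof}

\subsection{Relatively hyperbolic groups}\label{sec:RH}
From now on $G$ is finitely generated and hyperbolic relative to
$\{H_\omega\}_{\omega\in\Omega}$, in the sense of \cite{Osin06}. We may take
$\Omega$ to be finite \cite[Corollary 2.48]{Osin06}, and we replace an empty
family by the trivial subgroup. Put $\cH=\bigcup_\omega (H_\omega-\{1\})$. A
{\it parabolic coset} is a coset $gH_\omega$ together with its index $\omega$.

Fix a finite symmetric generating set $S$, large enough to meet the conventions
of \cite[Chapter 3]{Osin06}; it can be chosen to contain any given generating
set. As above, $\d$ is its word metric, and the word `within' always refers to
$\d$. Let $\hga$ be the Cayley graph of $G$ for the {\it disjoint} union of the
alphabets $S$ and $H_\omega-\{1\}$, $\omega\in\Omega$. Its metric is $\hd$, and
its paths and geodesics are called {\it relative}.

For a parabolic coset $P=gH_\omega$, a {\it $P$-edge} is an edge of $\hga$ that
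has its ends in $P$ and is labeled by a letter of the alphabet with index
$\omega$. An edge labeled from $S$ is therefore never a $P$-edge, and no edge
is a $P$-edge for two different $P$. Every element of $G$ lies in some
parabolic coset, so
\begin{equation}\label{eq:edge}
\text{the two ends of any edge of $\hga$ are within $1$ of a common parabolic
coset.}
\end{equation}

We quote two results of Osin. The second is the case of a quadrilateral in his
bound on the isolated components of polygons.

\begin{thm}[{\cite[Theorem 3.26]{Osin06}}]\label{thm:triangle}
There is an integer $\nu$ such that, in any geodesic triangle of $\hga$, each
vertex on one side is within $\nu$ of a vertex on one of the other two sides.
\end{thm}

\begin{thm}[{\cite[Proposition 3.2]{Osin07}}]\label{thm:quad}
There is an integer $C\geq 1$ with the following property. If one side of a
quadrilateral in $\hga$ is a $P$-edge $e$, and the other three are (possibly
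trivial) relative geodesics without $P$-edges, then $\d(e_-,e_+)\leq C$.
\end{thm}

\section{Generating sets with convex parabolic cosets}\label{sec:gen}

The goal of this section is the Convexity Lemma (Lemma \ref{lem:convex}). We
begin with the familiar properties of projections (compare \cite{SistoProj}).

For each parabolic coset $P$ choose a point $\pi_P(1)\in P$ that is
$\hd$-closest to $1$, and set $\pi_P(x)=x\,\pi_{x^{-1}P}(1)$. Then $\pi_P(x)$
is a point of $P$ that is $\hd$-closest to $x$. In particular $\pi_P$ fixes $P$
pointwise. Moreover $\pi_{gP}(gx)=g\pi_P(x)$.

\begin{lem}\label{lem:proj}
Let $P$ be a parabolic coset, $\pi=\pi_P$ and $x,y\in G$.
\begin{enumerate}
\item[{\rm (a)}] If some relative geodesic from $x$ to $y$ has no $P$-edge,
then $\d(\pi(x),\pi(y))\leq C$.
\item[{\rm (b)}] $\d(\pi(x),\pi(y))\leq C\,\d(x,y)$ and
$\d(x,\pi(x))\leq (C+1)\,\d(x,P)$.
\item[{\rm (c)}] If $x$ and $y$ lie in a parabolic coset $Q\neq P$, then
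$\d(\pi(x),\pi(y))\leq C$. In particular, $\d(1,h)\leq C$ for
$h\in H_\omega\cap H_\mu$ with $\omega\neq\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
A relative geodesic from $x$ to $\pi(x)$ meets $P$ only at its end, so it has
no $P$-edge, and likewise for $y$. If $\pi(x)\neq\pi(y)$, join these points by
a $P$-edge and apply Theorem \ref{thm:quad}. This proves (a).

Applying (a) to each edge of a shortest $S$-path gives the first inequality of
(b). The second follows by comparing $x$ with a $\d$-closest point of $P$.
For (c), apply (a) to a $Q$-edge.
\end{proof}

\begin{defn}\label{def:admissible}
Let $\cH'=\{h\in\cH:\d(1,h)\leq 2C\}$. A finite generating set $X$ of $G$ is
{\it admissible} if $\cH'\subseteq X\subseteq S\cup\cH$. In that case we write
$X_\omega=X\cap H_\omega$.
\end{defn}

Let $X$ be admissible. We say that a path or an edge of $\ga(G,X)$
{\it lies in} $P=gH_\omega$ if its vertices do; its label is then a word over
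$X_\omega$. Each edge of $\ga(G,X)$ can be viewed as an edge of $\hga$, and it
is not a $P$-edge unless it lies in $P$.

\begin{lem}[Convexity Lemma]\label{lem:convex}
Let $X$ be admissible. There is an integer $E\geq 1$ such that the following
hold for every parabolic coset $P$ and every path $p$ in $\ga(G,X)$.
\begin{enumerate}
\item[{\rm (a)}] If no edge of $p$ lies in $P$, then there is a path in $P$
from $\pi_P(p_-)$ to $\pi_P(p_+)$ of length at most $\lceil \ell(p)/2\rceil$.
\item[{\rm (b)}] If $p$ is geodesic and its ends are in $P$, then $p$ lies in
$P$. In particular, $X_\omega$ generates $H_\omega$.
\item[{\rm (c)}] If $p$ is geodesic and its ends are within $R\geq 1$ of $P$,
then $p(t)\in P$ whenever $ER\leq t\leq \ell(p)-ER$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By Lemma \ref{lem:proj}(a), the projections of $p(t)$ and $p(t+2)$ are
within $2C$ of each other. So they are equal or joined by an edge with label in
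$\cH'\subseteq X$.

(b) Otherwise $p$ has a subpath of length $n\geq 2$ that meets $P$ exactly in
its two ends. Since $\lceil n/2\rceil<n$, part (a) shortens this subpath.

(c) By (b), the vertices of $p$ in $P$, if there are any, form a subpath.
Removing its edges leaves at most two geodesics. Each has its ends within $R$
of $P$ and has no edge in $P$. If such a geodesic has length $n$, then (a) and
Lemma \ref{lem:proj}(b) give
$$n\leq 2\kappa(C+1)R+\lceil n/2\rceil .$$
Hence $n<ER$ for $E=4\kappa(C+1)+2$.
\end{proof}

\section{Geodesic bigons in \texorpdfstring{$\ga(G,X)$}{the Cayley graph}}
\label{sec:bigon}

In this section and the next two, $X$ is an admissible generating set. Unless
they are called relative, paths and geodesics are in $\ga(G,X)$. Constants may
depend on $G$, $\{H_\omega\}$, $S$ and $X$.

The first lemma is known for arbitrary generating sets; see \cite{DS} and
\cite[Lemma 8.8]{Hruska}. We include a proof because, with the Convexity Lemma
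at hand, the usual argument for hyperbolic spaces \cite[III.H.1.6--1.7]{BH}
applies with little change. Sisto adapts the same argument in
\cite[Section 4]{SistoMetric}.

\begin{lem}\label{lem:morse}
There is an integer $L$ with the following property. Let $c$ be a relative
geodesic, and let $p$ be a concatenation of at most three geodesics, each
traversed in either direction, that joins the ends of $c$. Then every vertex of
$c$ is within $L$ of a vertex of $p$.
\end{lem}
\begin{proof}
By two applications of Theorem \ref{thm:triangle}, it is enough to treat a
single geodesic $p$. Repeated bisection and the same theorem give:
\begin{itemize}
\item[($*$)] if a relative path with at most $2^n$ edges joins the ends of a
relative geodesic, then it passes within $n\nu$ of each vertex of that geodesic.
\end{itemize}

Let $v_0,\dots,v_n$ be the vertices of $c$. Let $R=\max_i\d(v_i,p)$ be attained
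at $v_m$, and assume $R\geq 1$, so that $0<m<n$. Choose vertices $u_i$ of $p$
with $\d(u_i,v_i)\leq R$, taking $u_0=v_0$ and $u_n=v_n$. Let $i<m$ be the
largest index such that $i=0$ or $\d(v_i,v_m)\geq 2R$. Let $j>m$ be the
smallest index such that $j=n$ or $\d(v_j,v_m)\geq 2R$. We build a relative
path through
$$v_i,\quad u_i,\quad u_{i+1},\quad u_{j-1},\quad u_j,\quad v_j$$
as follows.
\begin{itemize}
\item Join $v_i$ to $u_i$, and $u_j$ to $v_j$, by shortest $S$-paths. Each has
at most $R$ edges, and either is trivial or has an end at distance at least
$2R$ from $v_m$.
\item Join $u_{i+1}$ to $u_{j-1}$ along $p$. As $\d(u_{i+1},u_{j-1})\leq 6R$,
this takes at most $6\kappa R$ edges.
\item By \eqref{eq:edge}, $u_i$ and $u_{i+1}$ are within $R+1$ of a parabolic
coset $P$. Join them along $p$, replacing the part in $P$ by a single $P$-edge.
By Lemma \ref{lem:convex}(c) this takes at most $2E(R+1)+1$ edges. Join
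$u_{j-1}$ to $u_j$ in the same way.
\end{itemize}
The resulting path has at most $\lambda R$ edges for a constant $\lambda$, and
all its vertices are at distance at least $R$ from $v_m$. Applying ($*$) to
$c|_{[i,j]}$ gives $R\leq\nu\lceil\log_2(\lambda R)\rceil$, which bounds $R$.
\end{proof}

Properties (P1)--(P3) will all follow from the next statement.

\begin{prop}\label{prop:bigon}
For each $k$ there is $K$ with the following property. Let $p,q$ be
$k$-similar geodesics, and call $t\in\N$ {\it wide} if $\d(p(t),q(t))>K$. Then
every wide $t$ satisfies $0<t<\min\{\ell(p),\ell(q)\}$. Moreover, if
$\{a+1,\dots,b-1\}$ is a maximal interval of wide times, then $p|_{[a,b]}$ and
$q|_{[a,b]}$ lie in one parabolic coset.
\end{prop}

We call such an interval $[a,b]$ a {\it gap}. Distinct gaps share at most an
endpoint, and the two subpaths over a gap are $K$-similar.

\begin{proof}
We may assume that $\ell(p)\leq\ell(q)$. Let $v_0,\dots,v_n$ be the vertices of
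a relative geodesic from $p_-$ to $p_+$. By Lemma \ref{lem:morse} there are
times $t_i\leq\ell(p)$ with $\d(p(t_i),v_i)\leq L$. We take $t_0=0$ and
$t_n=\ell(p)$; the $t_i$ need not increase.

Now apply Lemma \ref{lem:morse} to $q$, extended by geodesics from $p_-$ to
$q_-$ and from $q_+$ to $p_+$. It shows that each $v_i$ is within
$L+\kappa^2k$ of $q$. So by Lemma \ref{lem:sync} there is an integer $R$,
depending only on $k$, such that both $p(t_i)$ and $q(t_i)$ are within $R-1$ of
$v_i$ for every $i$. Lemma \ref{lem:sync} also gives
$\ell(q)-\ell(p)\leq 2\kappa k$. Put
$$K=\max\{3\kappa^2k,\ 2R+2\kappa ER\}.$$
Then $t$ is not wide if $t\geq\ell(p)$, or if $|t-t_i|\leq ER$ for some $i$.

Given a gap $[a,b]$, let $i$ be the largest index with $t_i\leq a$. Then $i<n$
and $t_{i+1}>a$. Since $a+1,\dots,b-1$ are wide,
$$t_i+ER\leq a<b\leq t_{i+1}-ER.$$
By \eqref{eq:edge}, the geodesics $p|_{[t_i,t_{i+1}]}$ and
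$q|_{[t_i,t_{i+1}]}$ have their ends within $R$ of one parabolic coset. By
Lemma \ref{lem:convex}(c), both lie in that coset from time $a$ to time $b$.
\end{proof}

\section{Inheritance of \fftp{} and of biautomatic structures}\label{sec:fftp}

We first treat (P1), and then (P2) and (P3) together.

\begin{thm}\label{thm:fftp}
Let $X$ be admissible. If every $(H_\omega,X_\omega)$ has \fftp, then so does
$(G,X)$.
\end{thm}
\begin{proof}
Let $A$ be a constant that works for all $(H_\omega,X_\omega)$, with distances
measured in $\d$. Write a non-geodesic word as $W\equiv UxU'$, where $x\in X$
and $U$ is geodesic but $Ux$ is not. Let $p$ be the path from $1$ labeled by
$U$, and let $q$ be a geodesic from $1$ to the element $Ux$. Then
$\ell(q)\leq\ell(p)$, and $p,q$ are $\kappa$-similar. Take $K$ from Proposition
\ref{prop:bigon} for $k=\kappa$.

Let $[a,b]$ be a gap and $P$ its coset. Choose geodesics $r$ from $q(a)$ to
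$p(a)$ and $s$ from $p(b)$ to $q(b)$. By Lemma \ref{lem:convex}(b), the path
$r\,p|_{[a,b]}\,s$ lies in $P$. It is at most $2\kappa K$ longer than the
geodesic $q|_{[a,b]}$, which has the same ends and also lies in $P$. So at most
$2\kappa K$ applications of \fftp{} inside $P$ turn it into a path $q'$ of
length $b-a$. Every vertex of $p|_{[a,b]}$ is within $2\kappa KA$ of the
geodesic $q'$. By Lemma \ref{lem:sync}, $p|_{[a,b]}$ and $q'$ synchronously
fellow travel with a uniform constant.

Replace $q|_{[a,b]}$ by $q'$ in every gap, and let $V$ be the label of the
resulting geodesic. Then $V=_G Ux$, and $V$ synchronously fellow travels with
$U$, with a uniform constant. By Lemma \ref{lem:sync},
$0\leq\ell(U)-\ell(V)\leq 2\kappa^2$. Hence $VU'$ is shorter than $W$,
represents the same element, and synchronously fellow travels with $W$, with a
constant independent of $W$.
\end{proof}

\begin{thm}\label{thm:biaut}
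Let $X$ be admissible.
\begin{enumerate}
\item[{\rm (a)}] If every $(H_\omega,X_\omega)$ has a geodesic biautomatic
structure, then so does $(G,X)$.
\item[{\rm (b)}] If $X$ is ordered and every $\slex(H_\omega,X_\omega)$ is a
biautomatic structure for the induced order, then so is $\slex(G,X)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\cL_\omega$ be the given structure on $H_\omega$. We may assume that it is
closed under taking subwords: this is automatic in (b), and follows from Lemma
\ref{lem:subwords} in (a). Set
$$\cR=X^*-\bigcup_{\omega\in\Omega}
X^*X_\omega\,(X_\omega^*-\cL_\omega)\,X_\omega X^*.$$
Thus $W\in\cR$ means that $U\in\cL_\omega$ whenever $xUy$ is a subword of $W$
over $X_\omega$, with $x,y$ single letters. The language $\cR$ is regular and
prefix-closed. Let $\cL$ be the set of geodesic words in $\cR$.

{\bf Claim 1.} $\cL$ satisfies (FT).

Let $p,q$ be $k$-similar paths with labels in $\cL$, and apply Proposition
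\ref{prop:bigon}. If $[a,b]$ is a gap with coset $gH_\omega$, then
$p|_{[a+1,b-1]}$ and $q|_{[a+1,b-1]}$ are $(K+2\kappa)$-similar paths in
$gH_\omega$ with labels in $\cL_\omega$. So (FT) for $\cL_\omega$ bounds
$\d(p(t),q(t))$ at all wide times. At all other times this distance is at most
$K$.

{\bf Claim 2.} $\cL$ maps onto $G$.

By Lemma \ref{lem:proj}(c), $H_\omega\cap H_\mu\subseteq X\cup\{1\}$ for
$\omega\neq\mu$. Therefore
\begin{itemize}
\item[($\dagger$)] two consecutive letters of a geodesic word cannot both lie
in $H_\omega\cap H_\mu$.
\end{itemize}
Call a word a {\it syllable} if it is a single letter or a nonempty word over
some $X_\omega$. Given $g\in G$, choose a geodesic word $W\equiv W_1\cdots W_n$
representing $g$, where the $W_i$ are syllables and $n$ is as small as possible
among all such words. A syllable $W_i$ of length at least $2$ is a word over
$X_\omega$ for exactly one $\omega$, by ($\dagger$). Replacing it by an equal
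word of $\cL_\omega$, which has the same length, we may assume that
$W_i\in\cL_\omega$.

Let $xUy$ be a subword of $W$ over $X_\omega$. If $\ell(U)\leq 1$, then $U$ is
the only geodesic word for its element, so $U\in\cL_\omega$. Let
$\ell(U)\geq 2$, and suppose that $U$ overlaps both $W_i$ and $W_{i+1}$. Then
$W_i$ is a letter of $X_\omega$ or ends in two such letters, so by ($\dagger$)
it is a word over $X_\omega$. The same holds for $W_{i+1}$. Thus $W_iW_{i+1}$
is a syllable, contrary to the choice of $n$. So $U$ lies inside a single
$W_i$. By ($\dagger$) we have $W_i\in\cL_\omega$, and hence $U\in\cL_\omega$.
This shows that $W\in\cL$ and proves the claim.

Part (a) now follows from Lemma \ref{lem:regular}. In (b), every subword over
$X_\omega$ of a word in $\slex(G,X)$ belongs to $\slex(H_\omega,X_\omega)$. So
$\slex(G,X)\subseteq\cL$, and $\slex(G,X)$ satisfies (FT) by Claim 1. Apply
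Lemma \ref{lem:regular} with the shortlex order and with $X^*$ in place of
$\cR$.
\end{proof}

\section{Conjugate cyclic geodesics}\label{sec:conj}

We first prove a statement that makes no assumption on the parabolic subgroups,
and then deduce (P4) and (P5) from it.

\begin{prop}\label{prop:conj}
There is a constant $B$ such that, if $U$ and $V$ are conjugate cyclic
geodesics and $\ell(U)>B$, then one of the following holds.
\begin{enumerate}
\item[{\rm (i)}] There are cyclic shifts $U',V'$ of $U,V$ and $f\in G$ with
$|f|_X\leq B$ and $fU'f^{-1}=_G V'$.
\item[{\rm (ii)}] For some $\omega$, both $U$ and $V$ are words over
$X_\omega$, and they are conjugate in $H_\omega$.
\item[{\rm (iii)}] For some $\omega$, $U$ is a word over $X_\omega$ and is
conjugate in $H_\omega$ to a word over $X_\omega$ of length at most
$\lceil\ell(V)/2\rceil$.
\end{enumerate}
\end{prop}
\begin{proof}
Set
$$R=2\kappa^2L+L+1,\qquad R'=(2C+1)R+2C,\qquad B=\kappa(2ER+2R'+2C).$$
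Let $g\neq 1$ be the element represented by $U$, and write $g=_G hVh^{-1}$. Let
$\alpha$ be the bi-infinite path through $1$ labeled $\cdots UUU\cdots$, and
let $\beta$ be the one through $h$ labeled $\cdots VVV\cdots$. Both are
invariant under $g$. Each vertex $u$ of $\alpha$ is joined to $gu$ by a
geodesic subpath of $\alpha$, whose label is a cyclic shift of $U$. The same
holds for $\beta$ and $V$.

For vertices $u\in\alpha$ and $v\in\beta$, the element $v^{-1}u$ conjugates a
cyclic shift of $U$ to a cyclic shift of $V$. So (i) holds if
$\d(\alpha,\beta)\leq B/\kappa$, and we assume from now on that
\begin{equation}\label{eq:far}
\d(\alpha,\beta)>B/\kappa .
\end{equation}
Choose vertices $u\in\alpha$ and $v\in\beta$ that minimize $\d_X(u,v)$, and let
$r$ be a geodesic from $u$ to $v$.

{\bf Claim.} The points $u$ and $gu$ are within $R$ of one parabolic coset $P$.

Let $w$ be a vertex of a relative geodesic $c$ from $u$ to $gu$. By Lemma
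\ref{lem:morse}, $w$ is within $L$ of a vertex $m$ of $\alpha$, and also within
$L$ of a vertex $z$ of $r\cup\beta\cup gr$. By \eqref{eq:far}, $z\notin\beta$.
If $z\in r$, then minimality gives
$$\d_X(u,z)+\d_X(z,v)=\d_X(u,v)\leq\d_X(m,v)\leq 2\kappa L+\d_X(z,v),$$
and so $\d(u,w)\leq R-1$. If $z\in gr$, then $\d(gu,w)\leq R-1$ in the same
way. Hence some edge of $c$ has one end within $R-1$ of $u$ and the other
within $R-1$ of $gu$. The claim follows from \eqref{eq:edge}.

Write $\pi=\pi_P$.

{\bf Case 1:} $gP=P$. Since $\ell(U)>2ER$, Lemma \ref{lem:convex}(c) shows that
$\alpha$ has a vertex $u'$ in $P$. All the points $g^nu'$ are then in $P$, so
$\alpha$ lies in $P$ by Lemma \ref{lem:convex}(b). As $1\in\alpha$, we have
$P=H_\omega$ for some $\omega$, and $U$ is a word over $X_\omega$.

If $\beta$ meets $P$, then it lies in $P$ for the same reason, and (ii) holds.
If not, apply Lemma \ref{lem:convex}(a) to the subpath of $\beta$ from $h$ to
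$gh$. We obtain a path in $P$ of length at most $\lceil\ell(V)/2\rceil$ from
$\pi(h)$ to $\pi(gh)=g\pi(h)$. Its label represents $\pi(h)^{-1}g\pi(h)$, so
(iii) holds.

{\bf Case 2:} $gP\neq P$. We show that this contradicts \eqref{eq:far}. Choose
a vertex $y$ of $\beta$ that minimizes $\hd(y,P)$. Then
$$\hd(gy,gP)=\hd(y,P)\leq\hd(gy,P),$$
so a shortest relative path from $gy$ to $gP$ has no $P$-edge. Let $z\in gP$ be
its end. By the claim, $gu$ is within $R$ of $P$ and also of a point
$z'\in gP$. Applying Lemma \ref{lem:proj} along the sequence $\pi(gy)$,
$\pi(z)$, $\pi(z')$, $\pi(gu)$, $gu$, we get
$$\d(\pi(gy),gu)\leq C+C+CR+(C+1)R=R'.$$
The point $u$ is within $R$ of both $P$ and $g^{-1}P$, so the same argument
gives $\d(\pi(g^{-1}y),u)\leq R'$.

Since $\d(u,gu)\geq\ell(U)/\kappa>2R'+2C$, we have
$\d(\pi(g^{-1}y),\pi(gy))>2C$. Thus $\d(\pi(y'),\pi(y))>C$ for some
$y'\in\{g^{-1}y,gy\}$. By Lemma \ref{lem:proj}(a), a relative geodesic from
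$y'$ to $y$ meets $P$, and its first vertex $w$ in $P$ is within $C$ of
$\pi(y')$. So $w$ is within $C+R'$ of $\alpha$. By Lemma \ref{lem:morse}, it is
also within $L$ of $\beta$. As $C+R'+L\leq B/\kappa$, this contradicts
\eqref{eq:far}.
\end{proof}

\begin{thm}\label{thm:conj}
Let $X$ be admissible. If every $(H_\omega,X_\omega)$ has \bcd{} (resp.\ \nsc),
then so does $(G,X)$.
\end{thm}
\begin{proof}
Let $A$ be a constant that works for all $(H_\omega,X_\omega)$, and let $B$ be
as in Proposition \ref{prop:conj}. We use two obvious facts. A cyclic geodesic
of $(G,X)$ written over $X_\omega$ is a cyclic geodesic of
$(H_\omega,X_\omega)$. A shortest word representing an element of a given
conjugacy class is a cyclic geodesic.

For \bcd, let $U,V$ be conjugate cyclic geodesics. Since
$|f^{-1}|_X\leq\kappa^2|f|_X$ for all $f$, their roles can be exchanged, and we
may assume that $\ell(U)\geq\ell(V)$ and $\ell(U)>\max\{A,B\}$. In case (i) of
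the proposition there is nothing to prove, and in case (ii) we apply \bcd{} in
$H_\omega$. In case (iii), let $V_0$ be a shortest word over $X_\omega$ that is
conjugate to $U$ in $H_\omega$. By \bcd{} in $H_\omega$, cyclic shifts of $U$
and $V_0$ are conjugate by an element $f$ with $|f|_X\leq A$. Hence
$$\ell(U)\leq\ell(V_0)+|f|_X+|f^{-1}|_X\leq \frac{\ell(U)+1}{2}+(1+\kappa^2)A.$$
So case (iii) occurs only when $\ell(U)\leq 2(1+\kappa^2)A+1$, and $(G,X)$ has
\bcd.

For \nsc, let $U$ be a cyclic geodesic with $\ell(U)>\max\{A,B\}$ that is
conjugate to a shorter word, and let $V$ be a shortest such word. In case (i),
$|fU'f^{-1}|_X=\ell(V)<\ell(U)$, as required. In cases (ii) and (iii), $U$ is
already conjugate in $H_\omega$ to a shorter word over $X_\omega$, and \nsc{}
in $H_\omega$ provides the cyclic shift and the conjugator.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

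It remains to assemble an admissible generating set from completions in the
parabolic subgroups.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that every $H_\omega$ is (P$_I$)-completable, and let $Y$ be a finite
(ordered) generating set of $G$. In Section \ref{sec:RH} choose $S\supseteq Y$.
Then $Z=Y\cup\cH'$ is admissible; in the ordered case, extend the order of $Y$
to $Z$. By Lemma \ref{lem:convex}(b), $Z\cap H_\omega$ generates $H_\omega$, so
it extends to a finite (ordered) generating set $Z_\omega$ of $H_\omega$ with
(P$_I$). Put
$$X=Z\cup\bigcup_{\omega\in\Omega}Z_\omega .$$
This set is admissible and contains $Y$.

By Lemma \ref{lem:proj}(c), $H_\omega\cap H_\mu\subseteq Z\cup\{1\}$ for
$\omega\neq\mu$. Hence $X\cap H_\omega=Z_\omega$, and the sets $Z_\omega-Z$ are
pairwise disjoint. In the ordered case we can therefore insert the letters of
each $Z_\omega-Z$ in turn into the order of $Z$, and obtain an order on $X$
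that induces the given ones on $Z$ and on every $Z_\omega$.

By Theorems \ref{thm:fftp}, \ref{thm:biaut} and \ref{thm:conj}, $(G,X)$ has
(Pi) for every $i\in I$.
\end{proof}

\end{document}
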